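\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,esint}
\usepackage[hmargin=2.3cm,vmargin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}

\title{Sobolev extension sets for vector-valued functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1<p<\infty$ and let $\Omega$ be a measurable subset of $\R^N$ or, more
generally, of a complete doubling metric measure space with a $p$-Poincaré
inequality. We prove that if the real-valued Sobolev functions on $\Omega$
extend to the whole space, then so do the Sobolev functions with values in any
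Banach space $V$. The extension is linear, and its norm is bounded independently
of $V$. This answers a question of García-Bravo, Ikonen and Zhu. As a
consequence, we characterize the bounded $W^{1,p}$-extension domains of $\R^N$
by means of weighted lengths of curves.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the extension of Sobolev functions with values in a
Banach space $V$. On an open set $\Omega\subset\R^N$ there are two natural
classes of such functions. The space $W^{1,p}(\Omega,V)$ is defined through weak
derivatives. The space $R^{1,p}(\Omega,V)$, which goes back to Reshetnyak
\cite{Re}, consists of those $u\in L^p(\Omega,V)$ for which the functions
$\langle v^*,u\rangle$, $\|v^*\|\le1$, lie in $W^{1,p}(\Omega)$ and their
gradients have a common majorant in $L^p(\Omega)$. Caamaño, Jaramillo, Prieto
and Ruiz de Alarcón \cite{CJPR} showed that the first space is closed in the
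second, and that they agree exactly when $V$ has the Radon-Nikodým property. The
second space coincides with the Newtonian space $N^{1,p}(\Omega,V)$ of
\cite{HKST-paper}, which makes sense on every measurable subset of a metric
measure space.

Let $1<p<\infty$, and let $Z$ be a complete doubling metric measure space with a
$p$-Poincaré inequality. A measurable set $\Omega\subset Z$ is a $V$-extension
set if the elements of $N^{1,p}(\Omega,V)$ extend to $Z$ with control of the
norm. The scalar case was studied by Haj{\l}asz, Koskela and Tuominen in
\cite{HKT1,HKT2}. García-Bravo, Ikonen and Zhu asked in
\cite[Question 1.1]{GIZ} whether every $\R$-extension set is a $V$-extension set
for all Banach spaces $V$. Under a measure density condition, they reduced the
problem to $V=c_0$, and solved it when $\Omega$ itself supports a Poincaré
inequality at small scales. This covers the extension domains of $\R^N$ for
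$p\ge N$. They also treated planar Jordan domains. To our knowledge the question
has remained open otherwise, even for domains in $\R^N$ with $1<p<N$. In that
range an extension domain may fail every local Poincaré inequality, because a
small ball can meet several parts of $\Omega$ which are joined only far away.
Extending each $\langle v^*,u\rangle$ separately does not help, since a bounded
operator need not preserve the existence of a common majorant.

We answer the question affirmatively, with no further hypothesis on $\Omega$ or
$V$ (see Theorem \ref{main}). In $\R^N$ the conclusion holds for both
$R^{1,p}(\Omega,V)$ and $W^{1,p}(\Omega,V)$. It also yields a description of the
bounded $W^{1,p}$-extension domains in terms of curves, for all $N$ and all
$1<p<\infty$. More explicit curve conditions are known for simply connected
planar domains \cite{Sh,KRZ}.

Our starting point is the scalarization argument used in
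\cite[Theorem 4.5]{CJPR}, following \cite{HKST-book}, in which a norming
sequence of functionals recovers the increments of $u$ from those of scalar
functions. We use it to pass to a finite-dimensional target. We then replace the
linear functionals, whose number is not under control, by a fixed number of
random $1$-Lipschitz functionals that vary with the point of $\Omega$. Several
tools are borrowed. The averaging of Lipschitz truncations comes from Keith and
Zhong \cite{KZ}, and the level set arguments from De Giorgi \cite{DG}. The
random choice in Lemma \ref{random} is modelled on on-line traversal of layered
graphs of bounded width \cite{FFK,Ra}.

Section 1 fixes the notation and states the known results that we need. In
Section 2 we show that measure density is automatic for extension sets. In
Section 3 we prove that on each ball a Sobolev mapping stays close to a bounded
number of values, and that these values can be far apart only if $\Omega$ has a
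large hole nearby. The scalar functions are constructed in Section 4. Section 5
contains the main theorem and its Euclidean consequences.

\section{Sobolev spaces on metric measure spaces}

Throughout, $1<p<\infty$ and $(Z,d)$ is a complete metric space with more than
one point. It carries a doubling Borel regular measure $\mu$, positive and
finite on balls. Balls are open and come with a given centre and radius. We
write $f_B=\fint_Bf\,d\mu$, and $M$ denotes the non-centred maximal operator on
$Z$. Its weak type estimate gives
\begin{equation}\label{max}
\int_Z(Mf)^s\,d\mu\le C_\mu\,\frac{2^ss}{s-1}\int_Z|f|^s\,d\mu,
\qquad 1<s<\infty .
\end{equation}

Let $\Omega\subset Z$ be measurable and let $V$ be a real Banach space. A Borel
function $g\ge0$ is an \emph{upper gradient} of $u:\Omega\to V$ if
$\|u(x)-u(y)\|\le\int_\gamma g\,ds$ for every rectifiable curve $\gamma$ in
$\Omega$ with endpoints $x,y$. It is a \emph{$p$-weak upper gradient} if this
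holds outside a family of curves of zero $p$-modulus.

\begin{definition}
The space $N^{1,p}(\Omega,V)$ consists of those $u\in L^p(\Omega,V)$ having a
representative with an upper gradient in $L^p(\Omega)$. Its norm is
$\|u\|_{1,p}=\|u\|_p+\|g_u\|_p$, where $g_u$ is the minimal $p$-weak upper
gradient of that representative. The Haj{\l}asz space $M^{1,p}(\Omega,V)$
consists of those $u\in L^p(\Omega,V)$ for which there is a nonnegative
$h\in L^p(\Omega)$ such that
\begin{equation}\label{haj}
\|u(x)-u(y)\|\le d(x,y)\,(h(x)+h(y))
\end{equation}
for all $x,y$ outside a null set. Its norm is $\|u\|_p+\inf_h\|h\|_p$.
\end{definition}

We omit $V$ when $V=\R$. We use freely the calculus of weak upper gradients from
\cite[Chapter 6]{HKST-book}, in particular the fact that $g_u=g_v$ almost
everywhere on $\{u=v\}$.

We assume from now on that $Z$ supports a \emph{$p$-Poincaré inequality}, which
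means that \eqref{PI} below holds with $p_0=p$. This assumption improves itself,
by \cite{KZ} and \cite[Theorem 5.1]{HK}:

\begin{theorem}
There are $1\le p_0<p$, $\kappa>1$ and $C,\sigma\ge1$ such that, for every
$f\in N^{1,p}(Z)$ and every ball $B$ of radius $r$,
\begin{align}
\fint_B|f-f_B|\,d\mu
&\le Cr\Big(\fint_{\sigma B}g_f^{p_0}\,d\mu\Big)^{1/p_0},\label{PI}\\
\Big(\fint_B|f-f_B|^{\kappa p}\,d\mu\Big)^{1/\kappa}
&\le Cr^p\fint_{\sigma B}g_f^p\,d\mu .\label{SP}
\end{align}
\end{theorem}

For Haj{\l}asz spaces the extension problem is solved. The next statement
combines \cite[Theorem 1.4]{GIZ}, whose scalar case is in \cite{HKT2}, with the
inclusion $M^{1,p}(Z,V)\subset N^{1,p}(Z,V)$, also found in \cite{GIZ}.

\begin{theorem}\label{Mext}
Let $A\subset Z$ be measurable, and suppose that for some $c>0$ we have
$\mu(A\cap B(x,r))\ge c\,\mu(B(x,r))$ whenever $x\in A$ and $0<r\le1$. Then there
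are linear extension operators $E_V:M^{1,p}(A,V)\to N^{1,p}(Z,V)$, with norms
bounded independently of $V$, such that $T\circ E_Vu=E_W(T\circ u)$ for every
bounded linear map $T:V\to W$.
\end{theorem}

\section{Extension sets}

\begin{definition}
A measurable set $\Omega\subset Z$ is a \emph{$V$-extension set} if there is $C$
such that every $u\in N^{1,p}(\Omega,V)$ agrees almost everywhere on $\Omega$
with some $\tilde u\in N^{1,p}(Z,V)$ satisfying
$\|\tilde u\|_{1,p}\le C\|u\|_{1,p}$.
\end{definition}

In Sections 2--4, $\Omega$ is an $\R$-extension set of positive measure. The
letters $C$ and $c$ denote positive constants depending only on $p$, $Z$ and
$\Omega$, and $a\approx b$ means $ca\le b\le Ca$. Let $\nu$ be the restriction
of $\mu$ to $\Omega$, and let $S\subset Z$ be the support of $\nu$. Note that
$\mu(\Omega\setminus S)=0$. Put $R=\min\{1,\frac14\diam Z\}$.

\begin{lemma}\label{levels}
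Let $f\in N^{1,p}(\Omega)$, let $B$ be a ball of radius $r$, and put
$a_i=\nu(B\cap\{f=i\})/\mu(B)$ for $i=0,1$. Then
$$
\min\{a_0,a_1\}^{1/\kappa}\le Cr^p\,\|f\|_{1,p}^p/\mu(B).
$$
If $r=R$, the minimum can be replaced by $a_1$.
\end{lemma}

\begin{proof}
Apply \eqref{SP} to the extension $\tilde f$, and observe that $\tilde f_B$ is at
distance at least $1/2$ from one of the numbers $0,1$. For the last assertion
use also $|\tilde f_B|^p\le\|\tilde f\|_p^p/\mu(B)$.
\end{proof}

For domains in Ahlfors regular spaces, the following result is due to
Haj{\l}asz, Koskela and Tuominen \cite{HKT1,HKT2}.

\begin{proposition}\label{density}
There is $c_0>0$ such that $\nu(B(x,r))\ge c_0\,\mu(B(x,r))$ for all $x\in S$ and
$0<r\le1$.
\end{proposition}

\begin{proof}
The Poincaré inequality makes $Z$ connected. Since $\mu$ is doubling, there is
then $L\ge2$ such that $\mu(B(x,r/L))\le\frac12\mu(B(x,r))$ for all $x$ and all
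$r\le R$. Fix $x\in S$ and write $\delta(r)=\nu(B(x,r))/\mu(B(x,r))$.

Let $B=B(x,r)$ with $r\le R$. Suppose first that $r=R$ or that
$\nu(B(x,r/L))\le\frac12\nu(B)$. Put $s_j=(1+2^{-j})r/(2L)$ and
$b_j=\nu(B(x,s_j))/\mu(B)$. Apply Lemma \ref{levels} to a
$C2^j/r$-Lipschitz cutoff which is $1$ on $B(x,s_{j+1})$ and $0$ outside
$B(x,s_j)$. Under either assumption we get $b_{j+1}^{1/\kappa}\le C2^{jp}b_j$.
As $\inf_jb_j>0$, iteration gives
$$
\delta(r/L)\ge b_0\ge\prod_{j\ge0}(C2^{jp})^{-\kappa^{-j}}=:c_1>0 .
$$
If neither assumption holds, then $\delta(r/L)\ge\delta(r)$ by the choice of
$L$. By induction, $\delta(RL^{-n})\ge c_1$ for all $n\ge1$. The doubling
property takes care of the other radii.
\end{proof}

For $u\in L^p(\Omega,V)$ and $x\in S$, consider the sharp maximal function
$$
u^\sharp(x)=\sup_{0<r\le1}\frac1r
\fint_{B(x,r)}\fint_{B(x,r)}\|u(y)-u(z)\|\,d\nu(y)\,d\nu(z).
$$
The supremum can be restricted to rational radii, so $u^\sharp$ is measurable.
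Its norm is always taken in $L^p(\Omega)$.

\begin{lemma}\label{sharp}
\begin{enumerate}
\item Every $u\in L^p(\Omega,V)$ satisfies \eqref{haj}, outside a null set, with
$h=C(u^\sharp+\|u\|)$.
\item Every $f\in N^{1,p}(\Omega)$ satisfies $\|f^\sharp\|_p\le C\|f\|_{1,p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{density}, $\nu$ is doubling on balls of radius at most $1$
centred in $S$. Let $x,y\in\Omega\cap S$ be Lebesgue points of $u$ with
$r=d(x,y)\le1/2$. Summing over dyadic radii, we see that $u(x)$ and $u(y)$ both
differ from the $\nu$-average of $u$ on $B(x,2r)$ by at most
$Cr(u^\sharp(x)+u^\sharp(y))$. For $d(x,y)>1/2$ the triangle inequality
suffices. This proves (1). By \eqref{PI} and Proposition \ref{density} we have
$f^\sharp\le C\,(M g_{\tilde f}^{p_0})^{1/p_0}$, and (2) follows from
\eqref{max}.
\end{proof}

Our task is therefore to prove the second statement for vector-valued functions.

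\section{Local values of a Sobolev mapping}

In this section and the next, $V=\ell_\infty^k$ is $\R^k$ with the maximum norm,
$u$ is a nonzero element of $N^{1,p}(\Omega,V)$, and $J\ge2$ is an integer.
\emph{No constant will depend on $k$, $u$ or $J$.}

Applying Lemma \ref{sharp} to each coordinate we see that
$u^\sharp\in L^p(\Omega)$. Let $h=C(u^\sharp+\|u\|)$ be as in that lemma,
redefined as $+\infty$ on the exceptional null set and on $\Omega\setminus S$.
Put $g=g_u+\|u\|+h/J$ on $\Omega$ and $g=0$ elsewhere, and define
$$
q=p-\frac1J,\qquad G=\max\{g,(Mg^q)^{1/q}\},\qquad
\Omega_\lambda=\{x\in\Omega:G(x)\le\lambda\}.
$$
Then $G>0$ on $Z$ and $\Omega_\lambda\subset S$. By \eqref{max} with
$s=p/q\le2$,
\begin{equation}\label{normG}
\|G\|_p\le CJ^{1/p}\|g\|_p
\le CJ^{1/p}\|u\|_{1,p}+CJ^{1/p-1}\|u^\sharp\|_p .
\end{equation}
The last coefficient is small for large $J$, so our goal is to show that
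$\|u^\sharp\|_p\le C\|G\|_p$.

\begin{lemma}\label{trunc}
If $\Omega_\lambda\ne\emptyset$, there is a Lipschitz map
$u_\lambda:\Omega\to V$ such that $u_\lambda=u$ on $\Omega_\lambda$ and
$\int_Bg_{u_\lambda}^p\,d\nu\le C\lambda^p\mu(B)$ for every ball $B$ which meets
$\Omega_\lambda$.
\end{lemma}

\begin{proof}
For $1\le j\le J$ let $t_j=2^jJ\lambda$. The map $u$ is $2t_j$-Lipschitz on the
set $\{h\le t_j\}$, which contains $\Omega_\lambda$. Extend it coordinatewise
from this set to a $2t_j$-Lipschitz map $v_j:\Omega\to V$, and put
$u_\lambda=\frac1J\sum_jv_j$. Almost everywhere we have
$g_{u_\lambda}\le2t_J$ and
$$
g_{u_\lambda}\le g_u+\frac2J\sum_{j:\,t_j<h}t_j\le g_u+\frac{4h}J\le4g .
$$
Hence $g_{u_\lambda}^p\le(2t_J)^{1/J}(4g)^q\le C\lambda^{1/J}g^q$. If $B$ meets
$\Omega_\lambda$, then $\fint_Bg^q\,d\mu\le\lambda^q$, and the estimate follows.
\end{proof}

Next we show that a value taken on $\Omega_\lambda$ is nearly taken on a fixed
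portion of every surrounding ball.

\begin{lemma}\label{mass}
There are constants $\theta>0$ and $A_1\ge1$ such that, for all $\lambda>0$,
$y\in\Omega_\lambda$ and $0<r\le1$,
$$
\nu\big(\{z\in B(y,r):\|u_\lambda(z)-u(y)\|\le A_1\lambda r\}\big)
\ge\theta\,\mu(B(y,r)).
$$
\end{lemma}

\begin{proof}
Let $\rho=\|u_\lambda-u(y)\|$ and
$a(r,t)=\nu(B(y,r)\cap\{\rho\le t\})/\mu(B(y,r))$. Let $\theta\le c_0/2$ and
$L=\theta^{-1/p}$. We claim that, if $\theta$ is small enough,
\begin{equation}\label{step}
a(r/2,t)\ge\theta\quad\Longrightarrow\quad a(r,t+L\lambda r)\ge\theta .
\end{equation}
Suppose that this fails, and put $B=B(y,r)$. Let $\varphi$ be a
$2/r$-Lipschitz cutoff equal to $1$ on $\frac12B$ and to $0$ outside $B$. Let
$\chi$ be $1$ on $[0,t]$, $0$ on $[t+L\lambda r,\infty)$ and affine in between.
By Lemma \ref{trunc}, the function $f=\varphi\,\chi(\rho)$ satisfies
$$
\|f\|_{1,p}^p\le Cr^{-p}\big(a(r,t+L\lambda r)+L^{-p}\big)\mu(B)
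\le C\theta r^{-p}\mu(B).
$$
In the notation of Lemma \ref{levels} we have $a_1\ge c\theta$ and
$a_0\ge c_0-\theta\ge\theta$. Therefore $\theta^{1/\kappa}\le C\theta$, which is
false for small $\theta$. This proves \eqref{step}.

Since $\rho$ is continuous and $\rho(y)=0$, we have
$a(2^{-n}r,\lambda r)\ge c_0$ for large $n$. Applying \eqref{step} $n$ times we
obtain $a(r,(1+2L)\lambda r)\ge\theta$.
\end{proof}

Fix a constant $A_2$ such that $\theta\,\mu(B(y,r/2))>\mu(B)/A_2$ whenever $B$
has radius $r$ and $y\in\frac12B$, and define
$$
\lambda(z,r)=A_2\sup_{s\ge r}\fint_{B(z,s)}G\,d\mu\in(0,\infty).
$$
By the doubling property,
\begin{equation}\label{comp}
\begin{aligned}
\lambda(z',r')&\approx\lambda(z,r)
&&\text{if } d(z,z')\le r\text{ and } r/4\le r'\le r,\\
\lambda(z,r)&\le C\,MG(x)&&\text{if } d(z,x)\le3\sigma r .
\end{aligned}
\end{equation}
For a ball $B=B(z,r)$ with $z\in S$ and $r\le1$, put $\lambda_B=\lambda(z,r)$ and
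$w_B=r\lambda_B$. Let $K_B$ be a maximal $3A_1w_B$-separated subset of
$u(B\cap\Omega_{\lambda_B})$.

\begin{proposition}\label{values}
There are constants $D$, $A_3\ge2$ and $\varepsilon\in(0,1/4]$ such that every
ball $B$ as above has the following properties.
\begin{enumerate}
\item If $y\in\Omega\cap\frac12B$, then $\dist(u(y),K_B)\le C(w_B+rG(y))$.
\item The set $K_B$ is nonempty and has at most $D$ elements.
\item If $\diam K_B>A_3w_B$, then $r<1$ and there is $\zeta\in2\sigma B$ with
$\dist(\zeta,S)\ge\varepsilon r$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Assume $G(y)<\infty$, and apply Lemma \ref{mass} with
$\lambda=\max\{\lambda_B,G(y)\}$ and radius $r/2$. The resulting subset of
$\Omega\cap B$ has measure greater than $\mu(B)/A_2$, whereas
$\mu(B\cap\{G>\lambda_B\})\le\mu(B)/A_2$. So it contains a point
$y'\in\Omega_{\lambda_B}$. As $u_\lambda(y')=u(y')$, we get
$\dist(u(y),K_B)\le A_1\lambda r+3A_1w_B$.

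(2) Since $G$ is finite almost everywhere, (1) shows that $K_B\neq\emptyset$. For
each element of $K_B$ choose a preimage in $B\cap\Omega_{\lambda_B}$, and apply
Lemma \ref{mass} there with $\lambda_B$ and $r$. The sets obtained are disjoint,
lie in $2B$ and have measure at least $c\,\mu(2B)$. This bounds their number.

(3) Since $\|u\|\le G$, we have $\diam K_B\le2\lambda_B$, and so $r<1$. Put
$\lambda=\lambda_B$ and $B^*=2\sigma B$. Choose
$y_0,y_1\in B\cap\Omega_\lambda$ with $\|u(y_0)-u(y_1)\|>A_3w_B$, and let
$\rho=\|u_\lambda-u(y_0)\|/w_B$. The constants in the rest of this proof do not
depend on $A_3$ or $\varepsilon$. If $A_3\ge4A_1+2$, the pigeonhole principle
gives $t\in[A_1,A_3-A_1-1]$ such that
\begin{equation}\label{band}
\nu(2B^*\cap\{t<\rho<t+1\})\le C\mu(B)/A_3 .
\end{equation}
Let $f=\varphi\min\{1,(\rho-t)_+\}$, where $\varphi$ is a $1/r$-Lipschitz cutoff
equal to $1$ on $2B^*$ and to $0$ outside $3B^*$. By Lemma \ref{trunc} and the
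extension property, $f$ has an extension $\tilde f:Z\to[0,1]$ with
\begin{equation}\label{energy}
\int_Zg_{\tilde f}^p\,d\mu\le Cr^{-p}\mu(B).
\end{equation}
By Lemma \ref{mass} at $y_0$ and $y_1$, each of the sets $\{\tilde f=0\}$ and
$\{\tilde f=1\}$ meets $2B$ in measure at least $c\,\mu(B)$. Let
$P=B^*\cap\{1/3<\tilde f<2/3\}$. Apply \eqref{PI} on $2B$ to
$\min\{1/3,(\tilde f-1/3)_+\}$. With Hölder's inequality and \eqref{energy},
this gives
$$
c\le r\Big(\frac1{\mu(B)}\int_Pg_{\tilde f}^{p_0}\,d\mu\Big)^{1/p_0}
\le C\Big(\frac{\mu(P)}{\mu(B)}\Big)^{1/p_0-1/p}.
$$
Thus $\psi=\min\{\tilde f,1-\tilde f\}$ satisfies
$\int_{B^*}\psi\,d\mu\ge c\,\mu(B)$.

Suppose that $\dist(\cdot,S)<\varepsilon r$ on $B^*$. Then $B^*$ is covered by
balls $U_l\subset2B^*$ of radius $2\varepsilon r$ whose centres lie in $S$ and
are $\varepsilon r$-separated. The balls $\sigma U_l$ have bounded overlap. By
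Proposition \ref{density} and \eqref{PI},
\begin{align*}
\int_{U_l}\psi\,d\mu
&\le C\int_{U_l}\psi\,d\nu+C\int_{U_l}|\psi-\psi_{U_l}|\,d\mu\\
&\le C\int_{U_l}\psi\,d\nu+C\varepsilon r\,\mu(U_l)^{1-1/p}
\Big(\int_{\sigma U_l}g_{\tilde f}^p\,d\mu\Big)^{1/p}.
\end{align*}
On $2B^*$ the function $\psi$ vanishes $\nu$-almost everywhere outside the set
in \eqref{band}. Summing over $l$, and using Hölder's inequality and
\eqref{energy}, we arrive at $c\le C(1/A_3+\varepsilon)$. This is impossible
when $A_3$ is large and $\varepsilon$ is small.
\end{proof}

For $j\ge0$ let $r_j=4^{-j}$. Choose a maximal $r_j/20$-separated subset of $S$,
and let $\mathcal B_j$ be the family of balls of radius $r_j$ centred at its
points. We write $z_B$ for the centre of $B$. A ball
$B\in\bigcup_j\mathcal B_j$ is called \emph{split} if $\diam K_B>A_3w_B$. Define
$$
\Gamma=\sum_{B\text{ split}}\lambda_B\,\chi_B .
$$

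\begin{lemma}\label{sparse}
We have $\|\Gamma\|_p\le C\|G\|_p$.
\end{lemma}

\begin{proof}
This is the usual duality argument for sparse families. Given a split ball $B$
of radius $r$, let $U_B=B(\zeta,\varepsilon r/2)\subset3\sigma B$, with $\zeta$
as in Proposition \ref{values}. Then $\mu(U_B)\approx\mu(B)$, and
$\varepsilon r/2\le\dist(\cdot,S)\le3\sigma r$ on $U_B$. So a point can belong
to the sets $U_B$ for a bounded number of radii only, and for a bounded number
of balls of each radius. For $\psi\ge0$, it follows from \eqref{comp} and
\eqref{max} that
\[
\int_Z\Gamma\psi\,d\mu\le C\sum_{B\text{ split}}\int_{U_B}MG\,M\psi\,d\mu
\le C\|G\|_p\|\psi\|_{p/(p-1)} .\qedhere
\]
\end{proof}

\section{Scalarization}

By the doubling property we can colour the balls with a bounded number $m$ of
colours, so that two balls of $\mathcal B_j$ with the same colour have centres at
distance at least $2r_j$. For $B\in\mathcal B_j$ let $\varphi_B:Z\to[0,1]$ be
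$20/r_j$-Lipschitz, equal to $1$ on $\frac1{20}B$ and to $0$ outside
$\frac1{10}B$.

Fix a colour $i$. To each $B'\in\mathcal B_{j+1}$ we assign a \emph{parent}
$B\in\mathcal B_j$ with $d(z_B,z_{B'})<r_j/5$, of colour $i$ whenever this is
possible. Then $B'\subset\frac12B$ and $\lambda_{B'}\approx\lambda_B$. By
Proposition \ref{values}(1) there is a map $\pi:K_{B'}\to K_B$ such that
\begin{equation}\label{edge}
\|\pi(v)-v\|\le Cw_B\qquad\text{for all }v\in K_{B'} .
\end{equation}
Joining each $v$ to $\pi(v)$ turns the disjoint union of the sets $K_B$ into a
forest. We speak of ancestors and descendants in this forest, and count each
element among its own ancestors and descendants.

Now choose a uniformly distributed random ranking of each $K_B$, independently
for different balls. We define a linear order $\prec$ on each $K_B$ recursively.
For $B\in\mathcal B_0$ it is the ranking. For the other balls, $v\prec v'$ means
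that $\pi(v)\prec\pi(v')$, or that $\pi(v)=\pi(v')$ and $v$ is ranked before
$v'$. Let $e_B$ be the least element of $K_B$.

\begin{lemma}\label{random}
Let $B_j\in\mathcal B_j$, $0\le j\le n$, where each ball is the parent of the
next one. Let $v\in K_{B_n}$ and $0\le s<n$, and write $e_j=e_{B_j}$. With
probability at least $2^{1-D}$,
$$
\max_{s\le j<n}\|e_j-v\|+\sum_{s<j<n}\|e_j-e_{j-1}\|
\le C\sum_{s\le j<n}w_{B_j}.
$$
\end{lemma}

\begin{proof}
Let $v_l$ be the ancestor of $v$ in $K_{B_l}$. For $l\le s$, consider the
elements of $K_{B_l}$ which have a descendant in $K_{B_s}$ and, if $l>0$, have
the same image under $\pi$ as $v_l$. Let $d_l$ be their number. We have
$e_s=v_s$ exactly when $v_l$ is ranked first among them for every $l\le s$.
These events are independent. The competitors of $v_0,\dots,v_s$ have pairwise
disjoint sets of descendants in $K_{B_s}\setminus\{v_s\}$, so
$\sum_l(d_l-1)\le D-1$. Hence $e_s=v_s$ with probability
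$\prod_ld_l^{-1}\ge\prod_l2^{1-d_l}\ge2^{1-D}$. Assume that this event occurs.

The maps $\pi$ are nondecreasing. So, for $l\le j$, the ancestor of $e_j$ in
$K_{B_l}$ is the least element of the image of $K_{B_j}$ in $K_{B_l}$. These
images decrease as $j$ grows, and therefore that ancestor is a nondecreasing
function of $j$. For $l=s$ it is always $v_s$, which is the least element of
$K_{B_s}$ and belongs to all the images.

Thus $v$ and $e_s,\dots,e_{n-1}$ lie in the tree formed by the descendants of
$v_s$ in $K_{B_s},\dots,K_{B_n}$. By \eqref{edge}, the total length in $V$ of its
edges is at most $CD\sum_{s\le j<n}w_{B_j}$. This bounds $\|e_j-v\|$. Finally,
join each $e_{j-1}$ to $e_j$ by the simple path in the tree. This path uses the
edge from $a$ to $\pi(a)$ only if exactly one of $e_{j-1},e_j$ descends from
$a$. By the monotonicity above, the indices $j$ for which $e_j$ descends from $a$
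form an interval. So each edge is used at most twice, which bounds the sum.
\end{proof}

The points $e_B$ will steer a functional on $V$. For a bounded $1$-Lipschitz
function $F:V\to\R$, a point $e\in V$ and $\tau\ge0$, define
$$
T_{e,\tau}F(v)=\min\{F(v)+\tau,\ F(e)+\|v-e\|\}.
$$

\begin{lemma}\label{update}
\begin{enumerate}
\item The function $T_{e,\tau}F$ is $1$-Lipschitz, it agrees with $F$ at $e$, and
$F\le T_{e,\tau}F\le F+\tau$.
\item $\|T_{e,\tau}F-T_{e,\tau'}F'\|_\infty\le\|F-F'\|_\infty+|\tau-\tau'|$.
\item Let $v,v'\in V$ and $t=\|v-v'\|$. Suppose that $e_1,\dots,e_l$ lie within
$t/10$ of $v$, that $\sum_{j>1}\|e_j-e_{j-1}\|\le t/10$, and that
$\sum_j\tau_j\ge2t$. If $F_0=F$ and $F_j=T_{e_j,\tau_j}F_{j-1}$, then
$F_l(v')-F_l(v)\ge t/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two statements are immediate. For the third, put
$\delta_j=F_j(v')-F_j(e_j)$, so that
$$
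\delta_j=\min\{F_{j-1}(v')-F_{j-1}(e_j)+\tau_j,\ \|v'-e_j\|\}.
$$
The difference $F_{j-1}(v')-F_{j-1}(e_j)$ is at least $-\frac{11}{10}t$ if $j=1$,
and at least $\delta_{j-1}-\|e_j-e_{j-1}\|$ if $j>1$. By induction,
$$
\delta_l\ge\min\Big\{\sum_j\tau_j-\tfrac{11}{10}t,\ \tfrac9{10}t\Big\}
-\sum_{j>1}\|e_j-e_{j-1}\|\ge\tfrac8{10}t .
$$
It remains to note that $F_l(v)\le F_l(e_l)+t/10$.
\end{proof}

We can now control the increments of $u$ by those of $m$ scalar functions. Below,
$\mathbb E$ is the expectation over the rankings.

\begin{theorem}\label{scalar}
Let $H=G+MG+\Gamma$. There are random functions $f_1,\dots,f_m\in L^p(\Omega)$,
satisfying $\|f_i^\sharp\|_p\le C\|G\|_p$ for every choice of the rankings, such
that
\begin{equation}\label{key}
\|u(x)-u(y)\|\le C\sum_{i=1}^m\mathbb E\,|f_i(x)-f_i(y)|
+C\,d(x,y)\,(H(x)+H(y))
\end{equation}
for all $x,y\in\Omega$ at which $H$ is finite.
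\end{theorem}

\begin{proof}
Let $\Lambda\ge1$ be a constant to be chosen below. Fix a colour $i$. For
$x\in\Omega$ we define $1$-Lipschitz functions $F_j^x:V\to\R$, starting with
$F_{-1}^x=0$. If $x$ belongs to a split ball $B\in\mathcal B_j$ of colour $i$,
which is then unique, we put
$$
F_j^x=T_{e_B,\tau}F_{j-1}^x,\qquad\text{where }\tau=\Lambda w_B\varphi_B(x).
$$
Otherwise we put $F_j^x=F_{j-1}^x$. By Lemma \ref{update}(1),
\begin{equation}\label{tail}
0\le F_l^x-F_{n-1}^x\le\Lambda r_n\Gamma(x)\qquad\text{for }0\le n\le l .
\end{equation}
Since $T_{e,0}$ is the identity, Lemma \ref{update}(2) gives
\begin{equation}\label{vary}
\|F_l^x-F_l^y\|_\infty
\le\Lambda\sum_{B\text{ split}}w_B|\varphi_B(x)-\varphi_B(y)|
\le20\Lambda\,d(x,y)\,(\Gamma(x)+\Gamma(y)).
\end{equation}
The middle term is also at most $20\Lambda\int_\gamma\Gamma\,ds$ for every
rectifiable curve $\gamma$ joining $x$ and $y$. Consequently the function
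$f_{i,l}(x)=F_l^x(u(x))$ has the $p$-weak upper gradient $g_u+20\Lambda\Gamma$,
and $0\le f_{i,l}\le\Lambda\Gamma$. Locally it involves only finitely many
rankings, so it is jointly measurable in $x$ and the rankings. By \eqref{tail},
$f_{i,l}$ increases to a function $f_i$ as $l\to\infty$. Fatou's lemma, Lemma
\ref{sharp}(2) and Lemma \ref{sparse} yield
$$
\|f_i^\sharp\|_p\le\liminf_{l\to\infty}\|f_{i,l}^\sharp\|_p
\le C\Lambda\|G\|_p .
$$

We turn to \eqref{key}. Let $x\ne y$ be points of $\Omega$ where $H$ is finite,
so that $x,y\in S$, and write $\Delta=d(x,y)(H(x)+H(y))$. As $\|u\|\le G$, we may
assume that $d(x,y)\le1/4$. Take $n\ge0$ with $r_{n+1}<4d(x,y)\le r_n$, and
$B_n\in\mathcal B_n$ with $d(x,z_{B_n})<r_n/20$. Then $x,y\in\frac12B_n$. By
Proposition \ref{values}(1) and \eqref{comp}, there are $v,v'\in K_{B_n}$ with
\begin{equation}\label{near}
\|u(x)-v\|+\|u(y)-v'\|\le C\Delta .
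\end{equation}
It suffices to estimate $t=\|v-v'\|$. Put $w_j=r_j\lambda(x,r_j)$, and let
$\beta>0$ be a small constant. If $n=0$, then $t\le2w_{B_0}\le C\Delta$. If
$n\ge1$ and $w_{n-1}>\beta t$, then $t\le C\Delta/\beta$. In the remaining case,
let $s\in\{0,\dots,n-1\}$ be the least index such that
$$
W:=\sum_{s\le j<n}w_j\le\beta t .
$$

For each $j$ choose a ball of $\mathcal B_j$ whose cutoff equals $1$ at $x$. There
is a colour $i$ such that the indices $j\in[s,n)$ whose chosen ball has colour $i$
contribute at least $W/m$ to this sum. We work with this colour. Let
$B_{n-1},\dots,B_0$ be the successive parents of $B_n$. By downward induction
$d(x,z_{B_j})<\frac4{15}r_j$, and so $w_{B_j}\approx w_j$.

If $j<n$ and $B\in\mathcal B_j$ has colour $i$ and $\varphi_B(x)>0$, then $B=B_j$.
Indeed, $d(z_B,z_{B_{j+1}})<r_j/10+r_j/15<r_j/5$. Thus the parent $B_j$ has
colour $i$ as well, and its centre is within $2r_j/5$ of $z_B$.

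By \eqref{edge}, for $s\le j<n$ the ancestors of $v$ and $v'$ in $K_{B_j}$ lie
within $C\beta t$ of $v$ and $v'$, respectively. If $\beta$ is small, it follows
that $\diam K_{B_j}\ge t/2>A_3w_{B_j}$. So $B_s,\dots,B_{n-1}$ are split, and
$s\ge1$ by Proposition \ref{values}(3). By the minimality of $s$ we have
$w_{s-1}+W>\beta t$. Since $w_{s-1}\approx w_s\le W$, this gives $W\ge c\beta t$.
Altogether, for $s\le j<n$ we can write
$$
F_j^x=T_{e_{B_j},\tau_j}F_{j-1}^x,\qquad\text{where }\tau_j\ge0
\text{ and }\sum_{s\le j<n}\tau_j\ge c\Lambda\beta t .
$$

Now fix $\beta$ so small that, in addition, the bound in Lemma \ref{random} is at
most $t/10$. Then fix $\Lambda$ with $c\Lambda\beta\ge2$. Both choices depend only
on $p$, $Z$ and $\Omega$. By Lemma \ref{random} and Lemma \ref{update}(3), with
probability at least $2^{1-D}$ we have
$$
F_{n-1}^x(v')-F_{n-1}^x(v)\ge t/2 .
$$
On the other hand, \eqref{tail}, \eqref{vary} and \eqref{near} always give
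$$
|f_i(x)-F_{n-1}^x(v)|+|f_i(y)-F_{n-1}^x(v')|\le C\Delta .
$$
Therefore $t\le2^D\,\mathbb E\,|f_i(x)-f_i(y)|+C\Delta$, and \eqref{key} follows.
\end{proof}

\section{Extension of vector-valued functions}

The preceding sections combine to give the answer to the question of \cite{GIZ}.

\begin{theorem}\label{main}
Let $1<p<\infty$, let $Z$ be a complete doubling metric measure space supporting
a $p$-Poincaré inequality, and let $\Omega\subset Z$ be measurable. The following
are equivalent.
\begin{enumerate}
\item $\Omega$ is an $\R$-extension set.
\item $\Omega$ is a $V$-extension set for some Banach space $V\ne\{0\}$.
\item For every Banach space $V$ there is a linear extension operator
$$E_V:N^{1,p}(\Omega,V)\to N^{1,p}(Z,V).$$ The norms of these operators are
bounded independently of $V$, and $T\circ E_Vu=E_W(T\circ u)$ for every bounded
linear map $T:V\to W$.
\end{enumerate}
\end{theorem}

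\begin{proof}
Clearly (3) implies (2), and (2) implies (1) because a line is complemented in
$V$. Assume (1). We may suppose that $\mu(\Omega)>0$.

Consider first a nonzero $u\in N^{1,p}(\Omega,\ell_\infty^k)$. Averaging
\eqref{key} over pairs of points of a ball, and using Proposition \ref{density},
we obtain $u^\sharp\le C\sum_i\mathbb Ef_i^\sharp+C\,MH$ on $S$. By Minkowski's
inequality, Theorem \ref{scalar}, Lemma \ref{sparse} and \eqref{normG},
$$
\|u^\sharp\|_p\le C\|G\|_p\le CJ^{1/p}\|u\|_{1,p}+CJ^{1/p-1}\|u^\sharp\|_p .
$$
Recall that $\|u^\sharp\|_p$ is finite and that $C$ does not depend on $J$ or $k$.
Since $p>1$, we can fix $J$ with $CJ^{1/p-1}\le1/2$, and then
\begin{equation}\label{final}
\|u^\sharp\|_p\le C\|u\|_{1,p}.
\end{equation}

Now let $V$ be arbitrary and $u\in N^{1,p}(\Omega,V)$. Outside a null set, $u$
takes its values in a separable subspace. Choose norm-one functionals
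$v_1^*,v_2^*,\dots$ which norm that subspace, and put
$$
u_k=(\langle v_1^*,u\rangle,\dots,\langle v_k^*,u\rangle):
\Omega\to\ell_\infty^k .
$$
Then $\|u_k\|_{1,p}\le\|u\|_{1,p}$, and $u_k^\sharp$ increases to $u^\sharp$ by
monotone convergence. Hence \eqref{final} holds for $u$, with the same constant.
By Lemma \ref{sharp}(1), $N^{1,p}(\Omega,V)$ embeds in
$M^{1,p}(\Omega\cap S,V)$ with norm at most $C$. Proposition \ref{density} allows
us to apply Theorem \ref{Mext} to $A=\Omega\cap S$, and (3) follows.
\end{proof}

For open sets of $\R^N$ we have $N^{1,p}=R^{1,p}$ (see
\cite[Theorem 7.1.20]{HKST-book} and \cite[Theorem 4.5]{CJPR}). By
\cite[Theorem 4.3]{CJPR}, $W^{1,p}$ is contained in $R^{1,p}$, and on it the two
norms agree up to the factor $\sqrt N$. When $V$ lacks the Radon-Nikodým property
the inclusion is strict, so the smaller space needs an additional argument.

\begin{corollary}
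Let $1<p<\infty$, and let $\Omega\subset\R^N$ be an open set such that every
function in $W^{1,p}(\Omega)$ extends to a function in $W^{1,p}(\R^N)$. Then, for
every Banach space $V$, the operator $E_V$ maps $R^{1,p}(\Omega,V)$ into
$R^{1,p}(\R^N,V)$ and $W^{1,p}(\Omega,V)$ into $W^{1,p}(\R^N,V)$, with norms
bounded independently of $V$.
\end{corollary}

\begin{proof}
By the open mapping theorem $\Omega$ is an $\R$-extension set, so Theorem
\ref{main} applies. We only have to show that $U=E_Vu$ has weak derivatives when
$u\in W^{1,p}(\Omega,V)$. Since the operators commute with inclusions of
subspaces, we may assume that $V$ is separable. Choose finite-dimensional
subspaces $\{0\}=V_0\subset V_1\subset\cdots$ with dense union, and let
$Q_k:V\to V/V_k$ be the quotient maps. By dominated convergence,
$\|Q_ku\|_{W^{1,p}}\to0$. As $Q_kU=E_{V/V_k}(Q_ku)$, the functions
$g_k=g_{Q_kU}$ tend to $0$ in $L^p(\R^N)$.

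Fix a coordinate vector $e$ and put $\Delta_t(x)=(U(x+te)-U(x))/t$. The upper
gradient inequalities hold on almost every line parallel to $e$. So, for almost
every $x$, we have $g_0(x)<\infty$, $\inf_kg_k(x)=0$ and
$$
\limsup_{t\to0}\dist(\Delta_t(x),V_k)\le g_k(x)\qquad\text{for all }k\ge0 .
$$
It follows that $\{\Delta_{t_j}(x)\}$ is relatively compact whenever $t_j\to0$.
Moreover, for almost every $x$, $\langle v^*,\Delta_t(x)\rangle$ converges for all
$v^*$ in a countable set separating the points of $V$. Hence $\Delta_t(x)$
converges almost everywhere. The limit is measurable, and its norm is at most
$g_0$. Testing with functionals, as in the proof of \cite[Theorem 4.6]{CJPR},
shows that it is the weak derivative of $U$ in the direction $e$.
\end{proof}

Our last result concerns scalar functions only. For a domain
$\Omega\subset\R^N$ and a continuous function $\rho:\Omega\to[0,\infty)$, let
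$d_\rho(x,y)$ be the infimum of $\int_\gamma\rho\,ds$ over the rectifiable curves
$\gamma$ joining $x$ and $y$ in $\Omega$.

\begin{corollary}
Let $1<p<\infty$. A bounded domain $\Omega\subset\R^N$ is a $W^{1,p}$-extension
domain if, and only if, there is a constant $C$ with the following two properties.
\begin{enumerate}
\item $r^N\le C\mathcal L^N(\Omega\cap B(x,r))$ for all $x\in\Omega$ and
$0<r\le1$.
\item For every continuous $\rho\ge0$ in $L^p(\Omega)$ there is
$h:\Omega\to[0,\infty]$ with $\|h\|_p\le C\|\rho\|_p$ such that
$d_\rho(x,y)\le|x-y|\,(h(x)+h(y))$ for all distinct $x,y\in\Omega$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (1) and (2). For a smooth $f\in W^{1,p}(\Omega)$, the choice
$\rho=|\nabla f|$ gives $\|f\|_{M^{1,p}}\le C\|f\|_{1,p}$. The extension property
follows from Theorem \ref{Mext} and the Meyers-Serrin theorem.

Conversely, let $\Omega$ be an extension domain. Then (1) is Proposition
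\ref{density}. Fix a ball $B\subset\Omega$, and let $\rho$ be as in (2).
Integration along segments gives
$\fint_B\fint_Bd_\rho(x,y)\,dx\,dy\le C\|\rho\|_p$, so there is $x_0\in B$ with
$\fint_Bd_\rho(x,x_0)\,dx\le C\|\rho\|_p$. By Rellich's theorem, a bounded
extension domain satisfies $\|f\|_p\le C\|\nabla f\|_p+C\fint_B|f|$ for all
$f\in W^{1,p}(\Omega)$. Applying this to the truncations of
$d_\rho(\cdot,x_0)$, we get $\|d_\rho(\cdot,x_0)\|_p\le C\|\rho\|_p$.

Define $u:\Omega\to\ell_\infty(\Omega)$ by
$u(x)=d_\rho(x,\cdot)-d_\rho(x_0,\cdot)$. Then $\|u(x)-u(y)\|=d_\rho(x,y)$. So $u$
is locally Lipschitz, $\rho$ is an upper gradient of $u$, and
$\|u\|_{1,p}\le C\|\rho\|_p$. Property (2) now follows from \eqref{final} and
Lemma \ref{sharp}(1), with $h=\infty$ on the exceptional set.
\end{proof}

\end{document}
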